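\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\E{\mathbb E}\def\F{\mathbb F}\def\HH{\mathbb H}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Carleson's problem on almost every flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean square, over $x$ and over the quadratic form $Q$, of
$$
\sup_{0\le t\le 1}\Big|\sum_{|n|\le N}a_ne(n\cdot x+tQ[n])\Big|
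$$
for the worst coefficients, up to a factor $N^\eps$, in every dimension $d\ge2$. It follows that the Schr\"odinger evolution of a given datum in $H^s$ converges to it almost everywhere on almost every flat torus when $s>d/(2d+2)$, and that this exponent is optimal. The exceptional tori must be allowed to depend on the datum: on almost every two-dimensional torus there are divergent solutions for all $s<3/8$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Carleson \cite{Car} asked how smooth the initial datum of the Schr\"odinger equation must be for the solution to converge to it almost everywhere as time tends to zero. On a torus this is a question about exponential sums. Let $\cS$ be the space of real symmetric $d\times d$ matrices, with Lebesgue measure, and write $Q[n]=n^TQn$. When $Q\in\cS$ and $f\in H^s(\T^d)$ with $s>0$, put
\begin{align}\label{1.1}
u_Qf(x,t)=\lim_{j\to\infty}\sum_{|n|\le 2^j}\hat f(n)e(n\cdot x+tQ[n]).
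\end{align}
For each $Q$ and $t$ the limit exists for almost all $x$. As $Q$ runs over the positive definite matrices, \eqref{1.1} describes the Schr\"odinger evolution on all flat tori of dimension $d$.

On $\R^d$ the critical Sobolev exponent is
$$
s_d=\frac{d}{2(d+1)}.
$$
This is due to Carleson \cite{Car} and Dahlberg and Kenig \cite{DK} when $d=1$, and to Bourgain \cite{B16}, Du, Guth and Li \cite{DGL} and Du and Zhang \cite{DZ} when $d\ge2$. On tori the condition $s>d/(d+2)$ is sufficient. This was shown by Moyua and Vega \cite{MV}, Wang and Zhang \cite{WZ} and Compaan, Luc\`a and Staffilani \cite{CLS}, by an argument which applies to every flat torus in view of the decoupling theorem \cite{BD}. It was conjectured that the periodic threshold is again $s_d$ (see \cite{EL,MYZ}). For $d=1$, Demeter \cite{Dem} has recently lowered the sufficient exponent to $5/16$. For $d\ge2$, however, Cen, Gao and Zhang \cite{CGZ} and Gottlieb Fenves and Tan \cite{GT} have disproved the conjecture, showing that $d/(d+2)$ is the threshold on the standard torus.

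The standard torus is arithmetically very special. On a typical torus, solutions refocus far less often, and this leads to better Strichartz estimates over long times \cite{DGG,DGGM}. One may therefore ask whether the conjecture survives on almost every flat torus, where to our knowledge no sufficient condition weaker than $s>d/(d+2)$ has been available. The question has two readings, according to whether or not the null set of tori may depend on the datum. We settle the first in every dimension $d\ge2$, and the second when $d=2$. The answers are different.

Let $\cB(T)$ be the set of matrices in $\cS$ with all entries in $[-T,T]$. Our main estimate is the conjectured maximal inequality, on average over $Q$.

\begin{theorem}\label{T1.1}
Let $d\ge2$ and $N\ge1$. For any complex numbers $a_n$ one has
$$
\int_{\cB(1)}\int_{\T^d}\sup_{0\le t\le1}\Big|\sum_{|n|\le N}a_ne(n\cdot x+tQ[n])\Big|^2\d x\d Q\ll N^{d/(d+1)+\eps}\sum_{|n|\le N}|a_n|^2 .
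$$
\end{theorem}

No definiteness of $Q$ is needed here. The exponent cannot be reduced, as the second part of the next theorem shows.

\begin{theorem}\label{T1.2}
Let $d\ge 2$.
\begin{enumerate}[(a)]
\item Let $s>s_d$ and $f\in H^s(\T^d)$. Then for almost all $Q\in\cS$ one has
$$
\lim_{t\to0+}u_Qf(x,t)=f(x)\qquad\text{for almost all }x\in\T^d.
$$
\item Let $0<s<s_d$. Then there is $f\in H^s(\T^d)$ such that for almost all $Q\in\cS$ one has
\begin{align}\label{1.2}
\limsup_{t\to0+}|u_Qf(x,t)|=\infty\qquad\text{for almost all }x\in\T^d.
\end{align}
\end{enumerate}
\end{theorem}

Here and below, the divergence in \eqref{1.2} takes place along a sequence of times independent of $x$, so the choice of summation method in \eqref{1.1} plays no role in it.

Although the exponent is the Euclidean one, the proof uses neither the Euclidean theorem nor decoupling. As in the work of Wooley \cite{W} and Chen and Shparlinski \cite{ChS} on Weyl sums with some generic and some arbitrary coefficients, we control the supremum by mean values. Since $tQ$ ranges over only a small box when $t$ is small, we need mean values over boxes of every size. The decisive one amounts to counting $d$-tuples of plane lattice vectors whose Gram matrix is known approximately. The matching example is a single wave packet which winds densely round the torus before it disperses.

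It is tempting to interchange the quantifiers in Theorem \ref{T1.2}(a). In the plane, where $s_2=1/3$, the resulting statement is false.

\begin{theorem}\label{T1.3}
Let $d=2$. For almost all positive definite $Q$, and every $s$ with $0<s<3/8$, there is $f\in H^s(\T^2)$ satisfying \eqref{1.2}.
\end{theorem}

Thus, when $1/3<s<3/8$, each datum is well behaved on almost every torus, and yet almost every torus carries a datum which is not. The reason is that a typical binary form is nearly proportional to an integral form whose determinant has a large square factor.

\textbf{Notation.} We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$. For a vector, $|x|$ is its length and $\|x\|$ its distance from the integer lattice. For a matrix, $|A|$ is the largest modulus of an entry. The mean over $Y\in\cB(T)$ is denoted by $\E_T$. An estimate containing $\eps$ is asserted for each $\eps>0$. Implied constants may depend on $d$, $s$, $\eps$ and $\delta$, and in \S\S\ref{S4} and \ref{S6} also on $Q$.

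\section{Preliminary lemmata}

\noindent We begin with the usual passage from mean values to counting problems.

\begin{lemma}\label{L2.1}
Let $(m_i,A_i)$ be a finite family in $\Z^d\times\cS$, and let $T>0$. Suppose that for each $i$ there are at most $R$ indices $j$ with $m_j=m_i$ and $|A_j-A_i|\le1/T$. Then
$$
\E_T\int_{\T^d}\Big|\sum_ic_ie(m_i\cdot x+\tr(A_iY))\Big|^2\d x\ll R\sum_i|c_i|^2 .
$$
\end{lemma}

\begin{proof}
Majorise the indicator function of $\cB(T)$ by a constant times a product of Fej\'er kernels in the entries of $Y$, each with Fourier transform supported in $[-1/(2T),1/(2T)]$. On expanding the square, only the pairs $(i,j)$ in the statement survive, and each contributes $O(|c_i|^2+|c_j|^2)$.
\end{proof}

The arithmetic in Theorem \ref{T1.1} is contained in the next lemma. Let $\Lambda=\Z\times\sqrt3\,\Z$.

\begin{lemma}\label{L2.2}
Let $d\ge2$, $K\ge1$ and $D\ge K^2$, and let $g_{ij}$ be real numbers. The number of $(v_1,\ldots,v_d)\in\Lambda^d$ with
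$$
|v_1|\ge D,\qquad |v_i|\ll D,\qquad v_i\cdot v_j=g_{ij}+O(K^2)\qquad(1\le i,j\le d)
$$
is $O(D^\eps K^d(1+K^3/D))$.
\end{lemma}

\begin{proof}
Let $\cA$ be the set of vectors which occur as $v_1$. For $v\in\cA$ the integer $|v|^2$ takes $O(K^2)$ values, so the divisor bound in $\Z[\sqrt{-3}]$ gives $\#\cA\ll K^2D^\eps$.

Fix $v_1=v\in\cA$ and $i\ge2$, and let $\xi$ and $\eta$ be the components of $v_i$ along and perpendicular to $v$. Then $\xi\ll D$, and $\xi$ is confined to an interval of length $O(K^2/D)$. Hence $\xi^2$, and therefore $\eta^2=|v_i|^2-\xi^2$, is confined to an interval of length $O(K^2)$. It follows that $|\eta|$ lies in an interval of length $O(K)$. Two choices of $v_i$ for which $\eta$ has the same sign thus differ by a vector $\zeta\in\Lambda$ with
\begin{align}\label{2.1}
|\zeta|\ll K,\qquad \zeta\cdot v\ll K^2.
\end{align}
Let $\rho(v)$ count these vectors. They lie in a rectangle with sides $O(K)$ and $O(1)$, so $\rho(v)\ll K$. The number to be estimated is therefore
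\begin{align}\label{2.2}
\ll\sum_{v\in\cA}\rho(v)^{d-1}\ll K^{d-2}\sum_{v\in\cA}\rho(v).
\end{align}

In the last sum, $\zeta=0$ contributes $O(K^2D^\eps)$. Otherwise write $\zeta=g\zeta_0$, where $\zeta_0$ is primitive of length $h$ and $1\le g\ll K/h$. We count the $v\in\cA$ satisfying \eqref{2.1}. Since $h^2K^2\ll K^4/g^2$, both $h^2|v|^2$ and
$$
\det(\zeta_0,v)^2=h^2|v|^2-(\zeta_0\cdot v)^2
$$
lie in an interval of length $O(K^4/g^2)$ independent of $v$. Its upper endpoint is at least $h^2D^2$, so $|\det(\zeta_0,v)|$ lies in an interval of length $O(K^4/(g^2hD))$. The determinant belongs to $\sqrt3\,\Z$, and each of its values restricts $v$ to a progression $v_0+j\zeta_0$ with $j\in\Z$. Here $|v|^2$ is a quadratic in $j$ with leading coefficient $h^2$, so only $O(K/h)$ terms lie in $\cA$. The non-zero $\zeta$ consequently contribute
$$
\ll\sum_{\zeta_0}\sum_{g\ll K/h}\frac Kh\Big(1+\frac{K^4}{g^2hD}\Big)\ll\Big(K^2+\frac{K^5}D\Big)\sum_{0<|\zeta_0|\ll K}|\zeta_0|^{-2}.
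$$
The final sum is $O(\log 2K)$, and the lemma follows from \eqref{2.2}.
\end{proof}

Call two finite non-empty sets $\cU,\cV\subset\Z^d$ a \emph{$D$-pair} if there are an index $k$ and a sign such that
$$
\pm(m_k-n_k)\ge D\quad\text{and}\quad|m-n|\le4dD\qquad(m\in\cU,\ n\in\cV).
$$
Given such a pair, consider the sums
\begin{align}\label{2.3}
G(x,Y)=S(x,Y)\overline{S'(x,Y)},
\end{align}
where
$$
S(x,Y)=\sum_{m\in\cU}a_me(m\cdot x+Y[m]),\qquad S'(x,Y)=\sum_{n\in\cV}b_ne(n\cdot x+Y[n]),
$$
and $\sum|a_m|^2\le1$, $\sum|b_n|^2\le1$. Let $M_p(T)$ be the supremum of $\E_T\int_{\T^d}|G|^p\d x$ over all these $G$.

\begin{lemma}\label{L2.3}
For any $D$-pair and any $T>0$ one has the following bounds.
\begin{enumerate}[(a)]
\item $M_1(T)\le1$.
\item $M_2(T)\ll1+(DT)^{-d}$.
\item If $T=K^{-2}$ with $1\le K^2\le D$, then $M_3(T)\ll D^\eps K^d(1+K^3/D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
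We may suppose that $k=1$. Part (a) follows from the Cauchy--Schwarz inequality and Parseval's identity in $x$.

For (b) we apply Lemma \ref{L2.1} to the family $(m-n,mm^T-nn^T)$. Put $h=m-n$. A pair with the same difference has the form $(m+r,n+r)$, and the matrices then differ by $rh^T+hr^T$. Suppose that this has entries at most $1/T$ in modulus. As $|h_1|\ge D$ and $|h|\ll D$, the top left entry gives $r_1\ll(DT)^{-1}$, and the rest of the first row then gives $r_i\ll(DT)^{-1}$ for all $i$. This proves (b).

For (c) we use the change of variables from Bourgain's proof of the periodic $L^6$ estimate \cite{B93}. Since $|G|^3\le|S^2S'|^2+|SS'^2|^2$, it suffices by symmetry to bound the mean square of $S^2S'$. For $(m,m',n)\in\cU^2\times\cV$ put
$$
w=m+m'+n,\qquad y=m+m'-2n,\qquad z=m-m'.
$$
Then
$$
6(mm^T+m'm'^T+nn^T)=2ww^T+yy^T+3zz^T,
$$
and $yy^T+3zz^T$ is the Gram matrix of the vectors $v_i=(y_i,\sqrt3z_i)\in\Lambda$. These satisfy $|v_1|\ge D$ and $|v_i|\ll D$, and together with $w$ they determine the triple. Hence (c) follows from Lemmata \ref{L2.1} and \ref{L2.2}.
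\end{proof}

Lastly, we record a device for assembling counterexamples. The use of random signs follows Stein \cite{St}.

\begin{lemma}\label{L2.4}
Let $s>0$, and give $\cS$ either Lebesgue measure or a point mass. Let $f_j$ be trigonometric polynomials with $\sum_j\|f_j\|_{H^s}<\infty$, and let $\cT_j\subset(0,\infty)$ be finite sets with $\max\cT_j\to0$. Suppose that
$$
\limsup_{j\to\infty}\max_{t\in\cT_j}|u_Qf_j(x,t)|=\infty
$$
for almost all $(Q,x)$. Then for some choice of signs, $f=\sum_j\pm f_j$ satisfies \eqref{1.2} for almost all $Q$.
\end{lemma}

\begin{proof}
The set $\cT=\bigcup_j\cT_j$ is countable and $\sum_j\|f_j\|_2<\infty$. Thus for almost all $(Q,x)$ the series $U(t)=\sum_j\pm u_Qf_j(x,t)$ converges absolutely for all $t\in\cT$. Fix such a point at which the hypothesis holds, and take $t_j\in\cT_j$ with $|u_Qf_j(x,t_j)|\to\infty$ along a subsequence.

Choose the signs independently at random. Reversing the $j$-th sign shows that $|U(t_j)|\ge|u_Qf_j(x,t_j)|$ with probability at least $1/2$. Hence $U$ is unbounded on $\cT$ with probability at least $1/2$. Each term of the series is bounded, so this is a tail event, and its probability is $1$. By Fubini's theorem, one choice of signs serves for almost all $(Q,x)$. For these signs, $U(t)=u_Qf(x,t)$ on $\cT$ for almost all $(Q,x)$. Since $\cT$ is a sequence tending to $0$, the lemma follows.
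\end{proof}

\section{Proof of Theorem \ref{T1.1}}

\noindent We may assume that $\sum|a_n|^2=1$. Put $\kappa=N^{1/(d+1)}$, so that the bound to be proved is $N^\eps\kappa^d$.

We first make a Whitney decomposition, as in \cite{TVV}. For $D=1,2,4,\ldots$ partition $\Z^d$ into the cubes $Dr+[0,D)^d$ with $r\in\Z^d$. Call two such cubes neighbours if their labels $r$ differ by at most $1$ in each coordinate. If two points of the ball $|n|\le N$ differ by at least $2$ in some coordinate, then there is exactly one $D$ for which their cubes of side $D$ are not neighbours while their cubes of side $2D$ are, and this $D$ is at most $N$. The two cubes of side $D$, intersected with the ball, form a $D$-pair, and each cube occurs in $O(1)$ such pairs. The remaining pairs of points contribute $O(1)$ to the square of our exponential sum. By the Cauchy--Schwarz inequality, it therefore suffices to show that
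\begin{align}\label{3.1}
\int_{\cB(1)}\int_{\T^d}\sup_{0\le t\le1}|G(x,tQ)|\d x\d Q\ll N^\eps\kappa^d
\end{align}
for every sum \eqref{2.3} attached to a $D$-pair in the ball, with $1\le D\le N$.

For an interval $I\subset[0,1]$, let $W(I)$ be the integral in \eqref{3.1} with the supremum restricted to $I$. We use the elementary inequality
$$
\sup_I|g|^p\le\frac1{|I|}\int_I|g|^p\d t+p\int_I|g|^{p-1}|g'|\d t .
$$
To handle the derivative, fix $c\in\cU$ and write
$$
Q[m]-Q[n]=\sum_{i,j}Q_{ij}\big((m_im_j-c_ic_j)-(n_in_j-c_ic_j)\big).
$$
Each inner bracket is $O(ND)$, and can be absorbed into $a_m$ or $b_n$. Thus there are $O(1)$ sums $G_\nu$ of the shape \eqref{2.3}, with coefficients independent of $Q$, such that
$$
\frac{\partial}{\partial t}G(x,tQ)\ll ND\sum_\nu|G_\nu(x,tQ)|\qquad(Q\in\cB(1)).
$$
For fixed $t>0$ the matrix $tQ$ is uniformly distributed on $\cB(t)$. H\"older's inequality now gives
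\begin{align}\label{3.2}
W(I)^p\ll(|I|^{-1}+ND)\int_IM_p(t)\d t\qquad(p=1,2,3).
\end{align}

Let $T_0=(D\kappa)^{-1}$. Taking $p=1$ and using Lemma \ref{L2.3}(a), we obtain
$$
W([0,T_0])\ll1+NDT_0\ll\kappa^d.
$$
The rest of $[0,1]$ is covered by $O(\log2N)$ intervals $I=[T/2,T]$ with $T_0\le T\le1$. Fix one of these and put $\sigma=DT$, so that $\sigma\ge\kappa^{-1}$. Since $M_p(t)\ll M_p(T)$ on $I$ and $N\sigma\ge1$, it follows from \eqref{3.2} that
\begin{align}\label{3.3}
W(I)^p\ll N\sigma M_p(T).
\end{align}

Suppose first that $\sigma\le\kappa^{d-1}$. We take $p=2$ in \eqref{3.3}, and Lemma \ref{L2.3}(b) yields
$$
W(I)^2\ll N(\sigma+\sigma^{1-d})\ll N\kappa^{d-1}=\kappa^{2d}.
$$
Suppose instead that $\sigma>\kappa^{d-1}$, and write $T=K^{-2}$. Then $1\le K^2=D/\sigma\le D$, and $K^2\le N\kappa^{1-d}=\kappa^2$. In particular $K^3\le N$, because $d\ge2$. We take $p=3$, and Lemma \ref{L2.3}(c) yields
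$$
W(I)^3\ll N^{1+\eps}K^{d-2}(D+K^3)\ll N^{2+\eps}\kappa^{d-2}=N^\eps\kappa^{3d}.
$$
Summing over the intervals gives \eqref{3.1}, and Theorem \ref{T1.1} is proved.

\section{Proof of Theorem \ref{T1.2}}\label{S4}

\noindent For part (a), let $f_j$ be the part of $f$ with frequencies $2^{j-1}<|n|\le2^j$, the constant term being included in $f_0$. By Theorem \ref{T1.1}, the norm of $\sup_{0\le t\le1}|u_Qf_j(x,t)|$ in $L^2(\cB(1)\times\T^d)$ is $O(2^{j(s_d-s+\eps)}\|f\|_{H^s})$. This is summable in $j$ for small $\eps$. For almost all $(Q,x)\in\cB(1)\times\T^d$, the limit in \eqref{1.1} is therefore uniform on $0\le t\le1$, and so is continuous in $t$. Its value at $t=0$ is $f(x)$ for almost all $x$. Rescaling time extends the conclusion from $\cB(1)$ to $\cS$.

For part (b) we use a travelling wave packet, in the manner of \cite{DK}. Let $\delta>0$ be small. For large $j$ put
$$
K=2^j,\quad T=K^{-2-\delta},\quad H=K^{1+2\delta},\quad L=H^{d-1}K^{2\delta},\quad N=\lceil L/T\rceil,
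$$
so that $N\asymp K^{d+1+(2d+1)\delta}$. With $n_0=(N,0,\ldots,0)^T$, define
$$
f_j(x)=jK^{-d}\sum_{k\in\Z^d\cap[0,K)^d}e((n_0+k)\cdot x),\qquad \cT_j=N^{-2}\Z\cap(0,T].
$$
Then $\|f_j\|_{H^s}\ll jK^{-d/2}N^s$. As $s<s_d$, this is summable when $\delta$ is small enough.

Let $\omega$ be the first column of $Q$. For $h\in\Z^d\setminus\{0\}$, the matrices in a fixed bounded set with $L|h\cdot\omega|<K^\delta$ have measure $O(K^\delta/(L|h|))$. The sum of this over $|h|\le H$ is $O(K^{-\delta})$. By the Borel--Cantelli lemma, for almost all $Q$ and all large $j$ we have
\begin{align}\label{4.1}
L|h\cdot\omega|\ge K^\delta\qquad(0<|h|\le H).
\end{align}

Fix such a $Q$. Let $\psi\ge0$ be a fixed smooth function on $\R$ of integral $1$, supported in $[1/2,1]$. Let $\phi\ge0$ be a rescaled bump function on $\T^d$ of integral $1$, supported where $\|x\|\le K^{-1-\delta}$. Then $\hat\phi(h)\ll_A(1+|h|K^{-1-\delta})^{-A}$ for every $A$. Using this for $|h|>H$, and \eqref{4.1} together with the rapid decay of $\hat\psi$ otherwise, we find that
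$$
\int_\R\psi(\lambda)\phi(x+\lambda L\omega)\d\lambda=\sum_{h\in\Z^d}\hat\phi(h)\hat\psi(-Lh\cdot\omega)e(h\cdot x)=1+o(1)
$$
as $j\to\infty$, uniformly in $x$. So for large $j$ and every $x$ there is $\lambda\in[1/2,1]$ with $\|x+\lambda L\omega\|\le K^{-1-\delta}$. Rounding $\lambda L/(2N)$ to a multiple of $N^{-2}$ gives $t\in\cT_j$ with
$$
\|x+2tN\omega\|\ll K^{-1-\delta}.
$$

The $k$-th term of $u_Qf_j(x,t)$ has phase
$$
n_0\cdot x+tQ[n_0]+k\cdot(x+2tN\omega)+tQ[k].
$$
Modulo $1$, the last two terms are $O(K^{-\delta})$. Hence $|u_Qf_j(x,t)|\ge j/2$ for large $j$, and part (b) follows from Lemma \ref{L2.4}.

\section{Additional lemmata for the proof of Theorem \ref{T1.3}}

\noindent From now on $d=2$. Data whose frequencies form a lattice progression are a familiar source of counterexamples (see \cite{B16}). We need a version in which the restriction of $Q$ to the lattice is only approximately proportional to an integral form.

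\begin{lemma}\label{L5.1}
Let $J,K$ be positive integers and let $\tau>0$. Let $V$ be a non-singular integer matrix, $F$ a symmetric integer matrix, and $\nu\in V^{-1}\Z^2$. Suppose that
$$
|\tau V^TQV-F|\le(1000JK^2)^{-1}\qquad\text{and}\qquad\|2jF\nu\|\ge1/K\quad(1\le j\le J).
$$
Then there is a trigonometric polynomial $f$, with $\|f\|_2=K$ and frequencies $O(K|V|)$, such that $\max_{1\le j\le J}|u_Qf(x,j\tau)|\ge K^2/2$ on a set of measure $\gg J/K^2$.
\end{lemma}

\begin{proof}
We may take $\nu\in[0,1)^2$. Let $f(x)=\sum_ke(V(\nu+k)\cdot x)$, where $k$ runs over $\Z^2\cap[0,K)^2$. Since $F[k]$ is an integer, the phase of the $k$-th term of $u_Qf(x,j\tau)$ is congruent modulo $1$ to
$$
V\nu\cdot x+jF[\nu]+k\cdot(V^Tx+2jF\nu),
$$
with an error of at most $1/250$. Thus $|u_Qf(x,j\tau)|\ge K^2/2$ whenever
$$
\|V^Tx+2jF\nu\|\le(100K)^{-1}.
$$
For $1\le j\le J$ these conditions define disjoint subsets of $\T^2$. Each has measure $\pi(100K)^{-2}$, because $x\mapsto V^Tx$ preserves measure.
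\end{proof}

Let $\HH$ be the set of positive definite matrices of determinant $1$. This is the hyperbolic plane, its metric being given by
\begin{align}\label{5.1}
\det(xA+yA')=x^2+2xy\cosh\dist(A,A')+y^2 .
\end{align}
On compact subsets, $\dist(A,A')\asymp|A-A'|$. We quote two known results.

\begin{lemma}\label{L5.2}
\begin{enumerate}[(a)]
\item Let $q$ be a fixed non-degenerate integral ternary quadratic form. Let $a,b,c$ be integers with $b^2\ne4ac$, and let $r^2$ be the largest square dividing all three. The pairs $(v,v')\in\Z^3\times\Z^3$ with $q(xv+yv')=ax^2+bxy+cy^2$ form $O(r\max(|a|,|b|,|c|)^\eps)$ orbits under $\mathrm{SO}_q(\Z)$.
\item Let $\ell$ be prime. Consider the Hecke operator which averages a function on $\mathrm{SL}_2(\Z)\backslash\HH$ over the $\ell+1$ points $\ell^{-1}M^TAM$, where $M$ runs over the integer matrices of determinant $\ell$ modulo right multiplication by $\mathrm{SL}_2(\Z)$. On square integrable functions of mean zero, its norm is $O(\ell^{-1/4})$.
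\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Proposition 3.4]{ELMV}. Part (b) follows from the bound of Kim and Sarnak \cite[Appendix 2]{Kim} for cusp forms, the continuous spectrum being tempered.
\end{proof}

The next lemma supplies many forms to which Lemma \ref{L5.1} applies. Its proof uses Lemma \ref{L5.2}(a) in the same way as the proof of Linnik's basic lemma in \cite{ELMV}.

\begin{lemma}\label{L5.3}
Let $\delta>0$ be small and let $X$ be a large integer. There is a set $\cE\subset\HH$ of area $\gg X^{-2\delta}$, contained in a compact set independent of $X$, with the following property. For each $A\in\cE$ there are $\tau\asymp X^{-6}$, a non-singular integer matrix $V$, a symmetric integer matrix $F$ and $\nu\in V^{-1}\Z^2$ such that
\begin{align}\label{5.2}
|V|\ll X^5,\qquad|\tau V^TAV-F|\ll X^{-12}
\end{align}
and
\begin{align}\label{5.3}
\|2jF\nu\|\ge X^{-3}\qquad(1\le j\le X^6/100).
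\end{align}
\end{lemma}

\begin{proof}
We first construct a large family of integral forms. Let $F$ run over the symmetric integer matrices with diagonal entries in $[2X^4,3X^4]$ and off-diagonal entry in $[1,X^4]$, such that $\Delta=\det F$ has no square factor exceeding $X^{2\delta}$. The last condition excludes $O(X^{8-\delta})$ values of $\Delta$, each of which arises $O(X^{4+\eps})$ times. So there are $\gg X^{12}$ matrices $F$, and $\Delta\asymp X^8$. Let $p$ run over the primes in $[X^{10},2X^{10}]$, and note that $p>\Delta$.

Given $F$ and $p$, consider the $p+1$ lines $\F_pw$ in $\F_p^2$. Call $l\in\F_p^\times$ bad for $w$ if $\|lFw/p\|<X^{-3}$. We discard a line in each of three cases.
\begin{enumerate}[(i)]
\item The lattice $\Gamma=\{k\in\Z^2:k\cdot w\equiv0\bmod p\}$ has a non-zero vector shorter than $\sqrt p/10$. Such a vector determines the line, so this affects at most $p/10$ lines.
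\item More than $90pX^{-6}$ residues are bad for $w$. As $F$ is invertible modulo $p$, the total number of bad residues over all lines is at most $9p^2X^{-6}$. This case too affects at most $p/10$ lines.
\item One has $F[w]\equiv0\bmod p$. This affects at most two lines.
\end{enumerate}
For each of the remaining lines, of which there are at least $p/2$, let the rows of $V$ be a reduced basis of $\Gamma$ with $\det V=p$. Then $|V|\ll X^5$ by (i), and $w/p\in V^{-1}\Z^2$. By (ii), at most $9p/10$ residues $l$ have $2jl$ bad for some $j\le X^6/100$. Taking $\nu=lw/p$ for any other $l\in\F_p^\times$, we obtain \eqref{5.3}.

Put $W=pV^{-1}$ and $G=W^TFW$. Then $G$ is an integer matrix with
$$
|G|\ll X^{14},\qquad\det G=p^2\Delta\asymp X^{28},\qquad V^TGV=p^2F .
$$
Modulo $p$, the columns of $W$ span $\F_pw$. By (iii) the matrix $G$ therefore has rank one modulo $p$, and $V\Z^2=\{k:Gk\equiv0\bmod p\}$. Thus $G$ determines $p$ and the lattice $V\Z^2$. As this lattice has determinant $p$, it has only $O(1)$ bases with $|V|\ll X^5$. Hence $G$ determines $(V,F)$ up to $O(1)$ choices, and the set $\cG$ of all our matrices $G$ satisfies
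$$
X^{32}/\log X\ll\#\cG\ll X^{32}.
$$

Let $\cE$ be the union of the discs of radius $X^{-16}$ about the points $\tilde G=G/(p\sqrt\Delta)$. These lie in a fixed compact set. If $A$ is in the disc about $\tilde G$, then \eqref{5.2} holds with $\tau=\sqrt\Delta/p$. By the Cauchy--Schwarz inequality, the area of $\cE$ is $\gg(\#\cG)^2X^{-32}/P$, where $P$ counts the pairs $G,G'\in\cG$ with $\dist(\tilde G,\tilde G')\le2X^{-16}$. It remains to prove that
\begin{align}\label{5.4}
P\ll X^{32+\delta+\eps}.
\end{align}

The greatest common divisor of the entries of $G$ is prime to $p$, so its square divides $\Delta$ and it is at most $X^\delta$. Hence $O(X^{32+\delta})$ pairs have $\tilde G=\tilde G'$. For any other pair write
$$
\det(xG+yG')=p^2\Delta x^2+Bxy+p'^2\Delta'y^2 .
$$
Then $B$ is an integer, and \eqref{5.1} shows that
\begin{align}\label{5.5}
0<B-2pp'\sqrt{\Delta\Delta'}\ll X^{-4}.
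\end{align}
Let $r^2$ be the largest square dividing the three coefficients. If $p\mid r$, then $p=p'$ and $B=p^2B_0$ with $B_0\in\Z$, and \eqref{5.5} gives $0<B_0^2-4\Delta\Delta'\ll X^{-16}$, which is absurd. So $r^2\mid\Delta$ and $r\le X^\delta$.

We apply Lemma \ref{L5.2}(a) with $q$ the determinant on symmetric integer matrices. The group $\mathrm{SO}_q(\Z)$ acts properly discontinuously on $\HH\cup(-\HH)$, so each orbit contains $O(1)$ of our pairs. Each quintuple $(p,p',\Delta,\Delta',B)$ thus arises from $O(X^{\delta+\eps})$ pairs. Put $m=2pp'$ and $E=\Delta\Delta'$. By \eqref{5.5} and the divisor bound, \eqref{5.4} will follow if there are $O(X^{32})$ pairs of positive integers $(m,E)$ with
$$
m\ll X^{20},\qquad E\ll X^{16},\qquad\|m\sqrt E\|\ll X^{-4}.
$$

The squares $E$ contribute $O(X^{28})$. For any other $E$, Dirichlet's theorem gives coprime $a$ and $b$ with $1\le b\le X^{16}$ and $|b\sqrt E-a|\le X^{-16}$. Since $1\le|a^2-Eb^2|\ll bX^{-8}$, we have $b\gg X^8$. Among any $b$ consecutive integers $m$ there are then $O(bX^{-4})$ solutions. This makes $O(X^{16})$ solutions for each $E$, as required.
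\end{proof}

\section{Proof of Theorem \ref{T1.3}}\label{S6}

\noindent It is enough to treat each rational $s<3/8$ separately. By rescaling time we may restrict attention to $Q\in\HH$. Choose a small $\delta>0$ with $s(8+3\delta)<3$. For large $i$ put $X=2^i$, and let $\ell$ be a prime in $[X^{6\delta},2X^{6\delta}]$.

Let $\chi$ be the indicator function of the image in $\mathrm{SL}_2(\Z)\backslash\HH$ of the set $\cE$ from Lemma \ref{L5.3}. Since $\cE$ lies in a fixed compact set, the mean $\mu$ of $\chi$ satisfies $\mu\gg X^{-2\delta}$. By Lemma \ref{L5.2}(b) and Chebyshev's inequality, the Hecke average of $\chi$ vanishes on a set of measure
$$
\ll\ell^{-1/2}\mu^{-1}\ll X^{-\delta}.
$$
This is summable in $i$. So for almost all $Q\in\HH$ and all large $i$ there is an integer matrix $M$ of determinant $\ell$ with $A=\ell^{-1}M^TQM\in\cE$. Fix such a $Q$. As $A$ is bounded and $Q$ is positive definite, we have $|M|\ll\ell^{1/2}\ll X^{3\delta}$.

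Take $\tau,V,F,\nu$ as in Lemma \ref{L5.3}, and note that $\nu\in(MV)^{-1}\Z^2$. Put $K=X^3$ and $J=\lfloor cX^6\rfloor$, where $c>0$ is a small constant. By \eqref{5.2} and \eqref{5.3}, Lemma \ref{L5.1} applies with $MV$ and $\tau/\ell$ in place of $V$ and $\tau$. Let $f_i$ be $iK^{-2}$ times the resulting polynomial, and let $\cT_i=\{j\tau/\ell:1\le j\le J\}$. Then
$$
\|f_i\|_{H^s}\ll iX^{s(8+3\delta)-3},\qquad\max\cT_i\ll\ell^{-1},
$$
and $\max_{t\in\cT_i}|u_Qf_i(x,t)|\ge i/2$ on a set $E_i$ whose measure is bounded below independently of $i$.

Translate the $f_i$, and with them the $E_i$, by independent uniformly distributed points of $\T^2$. By the second Borel--Cantelli lemma and Fubini's theorem, the translations can be chosen so that almost every $x$ lies in infinitely many $E_i$. Lemma \ref{L2.4}, with the point mass at $Q$, completes the proof.

\section{Concluding remarks}

\noindent Let $s(Q)$ be the infimum of those $s$ for which almost everywhere convergence holds on the torus defined by $Q$ for all $f\in H^s$. When $d=2$, Theorem \ref{T1.3} and the general upper bound give
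$$
3/8\le s(Q)\le1/2
$$
for almost all positive definite $Q$. This shows that the typical value of $s(Q)$ is not the Euclidean one, but we have not determined it. Lemma \ref{L5.3} uses about $X^{32}$ discs of area about $X^{-32}$, so the radius there cannot be reduced by a power of $X$, and a larger lower bound would seem to need different examples.

The proof of Theorem \ref{T1.1} uses every entry of $Q$, since the off-diagonal entries provide the conditions on $v_1\cdot v_i$ in Lemma \ref{L2.2}. It therefore says nothing about averages over rectangular tori. Nor does it bear on the case $d=1$, where varying $Q$ merely rescales time.

\end{document}
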